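\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\El}{E_{\mathrm{line}}}
\newcommand{\Eb}{E_{\mathrm{btg}}}
\newcommand{\Ef}{E_{\mathrm{flex}}}
\newcommand{\Bl}{B_{\mathrm{line}}}
\newcommand{\Bb}{B_{\mathrm{btg}}}
\newcommand{\Bf}{B_{\mathrm{flex}}}
\newcommand{\linepro}{\mathbf{Line}(\epsilon)}
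\newcommand{\bitpro}{\mathbf{Bitangent}(\epsilon)}
\newcommand{\flexpro}{\mathbf{Flex}(\epsilon)}

\title[The Schwarz genus of three enumerative problems]{The Schwarz genus and the topological complexity of three enumerative problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55M30, 55R80, 14N10}
\keywords{topological complexity, Schwarz genus, cubic surfaces, quartic curves}

\begin{document}

\begin{abstract}
We determine the Schwarz genera of the covers formed by the 27 lines on cubic surfaces and by the 28 bitangents and the 24 inflection points on quartic curves. They are 19, 15 and 15. We show that an algorithm in the sense of Smale needs at least 18, 14 and 17 branchings, respectively, to find these objects. The previous bounds, due to Chen and Gu, were 15, 8 and 8. If the input is confined to a large compact set, or if the algorithm may take absolute values, the exact numbers are 18, 14 and 14.
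\end{abstract}

\maketitle

\section{Introduction}

A smooth complex cubic surface contains 27 lines. A smooth plane quartic has 28 bitangents, and a general one has 24 inflection points. This paper concerns the number of case distinctions that an algorithm must make in order to locate them.

We use Smale's model \cite{Smale}, as set out in \cite[\S5]{CW}. An \emph{algorithm} is a finite rooted tree whose root receives the real and imaginary parts of the coefficients of a form $F$. A \emph{computation node} applies $+,-,\times,\div$ to stored real numbers and constants. A \emph{branching node} tests an inequality $h\le0$. A leaf outputs homogeneous coordinates; a line in $\CP^3$ is given by two spanning vectors. The \emph{topological complexity} of a problem is the least number of branching nodes in an algorithm that solves it. Smale introduced this notion for roots of polynomials, where it was studied further by Vassiliev \cite{Vas}, De Concini--Procesi--Salvetti \cite{DPS} and Arone \cite{Arone}. Chen and Wan \cite{CW} treated inflection points of plane cubics. Chen and Gu \cite{CG} then considered three problems:
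\begin{itemize}
\item $\linepro$: list, to within $\epsilon$, the 27 lines of a smooth cubic surface $F=0$.
\item $\bitpro$: list, to within $\epsilon$, the 28 bitangents of a smooth quartic $F=0$.
\item $\flexpro$: list, to within $\epsilon$, the inflection points of a smooth quartic $F=0$ that has 24 distinct ones.
\end{itemize}
We call the forms allowed as input \emph{admissible}. Chen and Gu proved the lower bounds $15$, $8$ and $8$ for small $\epsilon$. We know of no later improvement.

\begin{thm}\label{thm:TC}
For all sufficiently small $\epsilon$, the topological complexity is
\begin{enumerate}
\item at least $18$ for $\linepro$,
\item at least $14$ for $\bitpro$,
\item at least $17$ for $\flexpro$.
\end{enumerate}
\end{thm}

After either of two small changes to the model we can give exact values.

\begin{thm}\label{thm:exact}
For all sufficiently small $\epsilon$, the topological complexities of $\linepro$, $\bitpro$ and $\flexpro$ are exactly $18$, $14$ and $14$ in each of the following settings.
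\begin{enumerate}
\item[(a)] The input is restricted to a sufficiently large compact set of admissible forms.
\item[(b)] Computation nodes may also take absolute values.
\end{enumerate}
Allowing further continuous operations does not lower these numbers.
\end{thm}

Both theorems rest on the topology of three covering spaces. Let
\[
\Bl\subset\CP^{19},\qquad \Bb\subset\CP^{14},\qquad \Bf\subset\CP^{14}
\]
be the spaces of admissible forms up to scalars. Let $\El$, $\Eb$ and $\Ef$ be their covers whose points are such a form together with an ordering of its solutions. The \emph{Schwarz genus} $g(E\to B)$ of a bundle is the least number of open sets that cover $B$ and over each of which there is a section \cite{Schwarz}. The known estimates for the three covers were $16\le g\le20$, $9\le g\le15$ and $9\le g\le15$, and it was left open to improve them \cite{CG}.

\begin{thm}\label{thm:line}
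$g(\El\to\Bl)=19$.
\end{thm}

\begin{thm}\label{thm:btg}
$g(\Eb\to\Bb)=15$.
\end{thm}

\begin{thm}\label{thm:flex}
$g(\Ef\to\Bf)=15$.
\end{thm}

Here is a sketch of the proofs. Chen and Gu restrict each cover to the orbit of one symmetric hypersurface under $\PU_n$, and show that the top cohomology class of the orbit comes from a finite group. This is our starting point. For quartics we replace the single curve by a symmetric six-dimensional torus of curves, which accounts for all six moduli. For cubic surfaces we compare the orbits of two complex conjugate markings of the Fermat surface. A computation with the root system $E_6$ shows that their difference produces an obstruction three degrees above the dimension of an orbit. The one remaining obstruction lies in degree $19$. Complex conjugation shows that it is $2$-primary, and a torus action shows that it has odd order, so it vanishes. The genus is thus one less than the dimension bound, as for polynomials of degree six \cite{DPS}.

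Does the genus always determine the topological complexity? Theorem \ref{thm:exact} says that it does in settings (a) and (b). Theorem \ref{thm:TC}(3) says that it does not when rational operations have to work on all admissible inputs at once: the bound $17$ exceeds $g-1=14$, because such an algorithm also meets obstructions at infinity. In that setting we prove only lower bounds, and the exact values remain open.

\section{Preliminary results}

\subsection{General results about Schwarz genus}
All bases below are metrizable and have the homotopy type of CW complexes.

\begin{prop}[\cite{Schwarz}; see also {\cite[\S2.1]{CG}}]\label{prop:schwarz}
Let $E\to B$ be a bundle with nonempty fibre $S$.
\begin{enumerate}
\item The genus does not increase under pullback.
\item Suppose that $B$ is homotopy equivalent to a CW complex of dimension $n\ge3$. Then $g\le n+1$. Moreover, $g\le n$ if and only if the primary obstruction
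\[
\mathfrak o\in H^n\big(B;\widetilde H_0(S)^{\otimes n}\big)
\]
to a section of the $n$-fold fibrewise join vanishes.
\item If $E\to B$ is a normal $\Gamma$-cover and $H^m(\Gamma;A)\to H^m(B;A)$ is nonzero for some $\Gamma$-module $A$, then $g\ge m+1$.
\end{enumerate}
\end{prop}

The class $\mathfrak o$ is natural. Hence it depends only on the cover formed by the components of the fibres, and for a normal $\Gamma$-cover it is pulled back from $B\Gamma$. Our three bases are complements of hypersurfaces in projective space. By the Andreotti--Frankel theorem, (2) applies to them with $n=19$, $14$ and $14$.

\begin{defn}
Let $p$ be a prime. A cover $E\to B$ is \emph{$(p,m)$-essential} if there are a map $Z\to B$ and a normal $\Gamma$-cover $\widetilde Z\to Z$ such that
\begin{itemize}
\item the pullback of $E$ to $Z$ is a disjoint union of copies of $\widetilde Z$, and
\item $H^m(\Gamma;A)\to H^m(Z;A)$ is nonzero for some $\F_p[\Gamma]$-module $A$.
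\end{itemize}
\end{defn}

Such a cover has genus at least $m+1$. The property passes to deformation retracts of $B$. By the transfer, it also passes to the pullback of $E$ along a finite cover of $B$ of degree prime to $p$.

\subsection{Homogeneous spaces of $\PU_n$}
Let $T\subset\PU_n$ be the diagonal torus and $T[p]$ its $p$-torsion subgroup. In the two cases that we need, the next lemma follows from the computations of Chen and Gu \cite[\S\S3--4]{CG}. We include a direct proof.

\begin{lem}\label{lem:orbit}
Suppose that $p\nmid n$, and let $u_1,\dots,u_{n-1}$ be a basis of $H^1(T[p];\F_p)$. Some multiple $\alpha\in H^{n^2-1}(T[p];\F_p)$ of $u_1\cdots u_{n-1}$ is nonzero on $\PU_n/T[p]$.
\end{lem}

\begin{proof}
Consider the bundle $T/T[p]\to\PU_n/T[p]\to\PU_n/T$. The product $u_1\cdots u_{n-1}$ restricts to a top class of the fibre. The integral cohomology of the flag manifold $\PU_n/T$ is generated by $H^2$, in which the characters of $T$ form a subgroup of index $n$. So its top class modulo $p$ comes from some $f\in H^*(BT;\F_p)$. Take $\alpha=u_1\cdots u_{n-1}\cdot f|_{T[p]}$.
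\end{proof}

\subsection{Torus actions and the top obstruction}
The following is a variant of the usual localization argument in equivariant cohomology.

\begin{lem}\label{lem:torus}
Let a compact torus $T$ act on a normal $\Gamma$-cover $X\to B$, commuting with $\Gamma$, where $B$ is homotopy equivalent to a CW complex of dimension $n$. Suppose that $B$ is covered by finitely many invariant open sets $U_j$ with equivariant maps $U_j\to\C^\times$, where $T$ acts on the target by a character $\chi_j$ not divisible by $2$. Then $\mathfrak o$ is annihilated by an odd integer.
\end{lem}

\begin{proof}
Let $A$ be the coefficient module of $\mathfrak o$. The cover extends over the Borel construction $B_{hT}$, so $\mathfrak o$ extends to $\mathfrak o_T\in H^n(B_{hT};A)$. The class $c_1(\chi_j)$ vanishes on $(U_j)_{hT}$. Hence $f=\prod_jc_1(\chi_j)\in H^*(BT;\Z)$ vanishes on $B_{hT}$.

The Serre spectral sequence of $B\to B_{hT}\to BT$ has no rows above the $n$-th. It therefore has an $H^*(BT)$-linear edge map
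\[
H^{*+n}(B_{hT};A)\longrightarrow H^*(BT;\Z)\otimes H^n(B;A),
\]
which sends $f\mathfrak o_T=0$ to $f\otimes\mathfrak o$. So every coefficient of the polynomial $f$ annihilates $\mathfrak o$. Since $f$ is a product of linear forms that are nonzero modulo $2$, one of its coefficients is odd.
\end{proof}

\section{The 27 lines on cubic surfaces}

In this section we prove Theorem \ref{thm:line}.

\subsection{Marked surfaces and complex conjugation}
Let $X$ be the space of smooth cubic surfaces in $\CP^3$ with a \emph{marking}, that is, an ordered set of six disjoint lines. We recall some classical facts \cite[Chapters 8--9]{Dol}. The map $X\to\Bl$ is a connected normal cover with group $W=W(E_6)$. A marking labels all 27 lines, so $\El$ is a disjoint union of copies of $X$. The group $G=\mathrm{PGL}_4(\C)$ acts freely on $X$ and commutes with $W$. Blowing down the six lines gives a $W$-equivariant principal $G$-bundle
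\[
\pi\colon X\to Y,
\]
where $Y$ is the space of six ordered points of $\CP^2$ in general position, up to projective equivalence. Normalizing four of the points identifies $Y$ with the complement of a hypersurface in $\C^4$.

Complex conjugation defines compatible involutions $c$ of $X$, $Y$ and $\Bl$. It commutes with $W$, because it preserves incidences of lines. We have $G\simeq\PU_4$, and orbit maps give each fibre $G_y=\pi^{-1}(y)$ a $W$-invariant choice of generator $[G_y]\in H_{15}(G_y)$. Conjugation on the Lie algebra of $\PU_4$ has a $9$-dimensional $(-1)$-eigenspace. Therefore
\begin{equation}\label{eq:sign}
c_*[G_y]=-[G_{c(y)}].
\end{equation}

\begin{lem}\label{lem:pure}
For every $\Z[\frac12]$-module $A$, the involution $c$ acts on $H^q(Y;A)$ by $(-1)^q$.
\end{lem}

\begin{proof}
Call a smooth variety defined over $\R$ \emph{pure} if its complex points have this property. Let $D\subset U$ be a smooth closed hypersurface, with both $D$ and $U$ pure. In the Gysin sequence
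\[
H^q(U;A)\to H^q(U\setminus D;A)\to H^{q-1}(D;A)
\]
the second map anticommutes with $c$. So $U\setminus D$ is pure. Now take a $\CP^1$-bundle over a pure base and remove one or more disjoint sections, all defined over $\R$. The result is pure: removing the first section leaves a space homotopy equivalent to the base, and the others are removed by the Gysin sequence.

In particular the space $Y_5=\{(a,b):a,b\ne0,1,\ a\ne b\}$ of five points $p_1,\dots,p_5$ in general position is pure. We obtain $Y$ from $Y_5\times\CP^2$ by removing the ten families of lines $p_ip_j$ and the family of conics through the five points. Removing $p_1p_2$ leaves $Y_5\times\C^2$. Remove the others one at a time. The conic meets the lines only in $p_1,\dots,p_5$. The line $p_ip_j$ meets the other curves in $p_i$, $p_j$ and its intersections with the three lines $p_kp_l$, where $k,l\notin\{i,j\}$. These five points are always distinct. So at each step we remove a $\CP^1$-bundle over $Y_5$ minus a nonempty set of disjoint sections, and this is pure.
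\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
The obstruction $\mathfrak o\in H^{19}(\Bl;A)$ of the cover $X\to\Bl$ vanishes. Hence $g(\El\to\Bl)\le19$.
\end{prop}

\begin{proof}
Put $A'=A[\frac12]$. As $Y$ is affine of dimension $4$, we have
\[
H^{19}(X;A')=H^4\big(Y;H^{15}(G;A')\big).
\]
By \eqref{eq:sign} and Lemma \ref{lem:pure}, $c$ acts on this group by $-1$. The transfer $H^{19}(X;A')\to H^{19}(\Bl;A')$ is onto, since it is induced by a surjection of coefficient systems and $19$ is the top degree. It commutes with $c$, so $c$ acts by $-1$ on $H^{19}(\Bl;A')=H^{19}(\Bl;A)[\frac12]$. But $c$ commutes with $W$, so it fixes $\mathfrak o$. Hence $\mathfrak o$ is annihilated by a power of $2$.

Next let the diagonal torus of $\PU_4$ act. Let $m,m'\in\Z^4$ be exponent vectors of cubic monomials with $m\not\equiv m'\pmod2$. On the open set where both coefficients are nonzero, their ratio transforms by the character $\pm(m-m')$, which is not divisible by $2$. These open sets cover $\Bl$. Indeed, if all monomials of a cubic form are congruent modulo $2$, then some variable has odd exponent in all of them, and the form is reducible. By Lemma \ref{lem:torus}, $\mathfrak o$ is also annihilated by an odd integer.
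\end{proof}

\subsection{The first homology of $Y$}
Let $e_t$, $t\in\F_3$, be the standard basis of $\Z^3$. We realize the root lattice $E_6$ as
\[
\Lambda=\{(v_1,v_2,v_3)\in(\Z^3)^3:\text{the $v_a$ have equal coordinate sums}\}\big/\Z(\mathbf1,\mathbf1,\mathbf1),
\]
where $\mathbf 1=e_0+e_1+e_2$. Up to sign, there are 27 roots $(e_x,e_y,e_z)$ and nine roots with $e_{t+1}-e_{t-1}$ in one slot and $0$ in the other two. Let $K=\F_3^3\subset W$ act by translating the indices in the three slots. A Sylow $3$-subgroup of $W$ is $K\rtimes\Z/3$, and $K$ is its only abelian subgroup of order $27$. So every subgroup $(\Z/3)^3$ of $W$ is conjugate to $K$.

We use the following theorem of Hacking, Keel and Tevelev \cite[\S1]{HKT}. As a $W$-module, $\mathcal O(Y)^\times/\C^\times$ is isomorphic to the lattice
\[
M=\Big\{\sum n_\rho[\rho]\in\Z^{36}:\ \sum n_\rho\,\rho^2=0\text{ in }\operatorname{Sym}^2\Lambda\Big\}
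\]
of rank $15$, where $\rho$ runs over the roots up to sign.

Let $R$ be the $K$-module of functions $\F_3^3\to\F_3$, written as polynomials of degree at most $2$ in each of $x,y,z$. Let $N$ be the quotient of $R$ by the submodule with basis
\begin{equation}\label{eq:rel}
1,\ x,\ y,\ z,\ x^2-y^2,\ y^2-z^2,\ xy,\ yz,\ zx,\ x(y^2-z^2),\ y(z^2-x^2),\ z(x^2-y^2).
\end{equation}

\begin{lem}\label{lem:H1}
$H_1(Y;\F_3)\cong N$ as a $K$-module.
\end{lem}

\begin{proof}
Since $Y$ is a hypersurface complement in $\C^4$, the group $H_1(Y;\Z)$ is free and dual to $\mathcal O(Y)^\times/\C^\times$. So $H_1(Y;\F_3)=\Hom(M,\F_3)$. This is a $15$-dimensional quotient of the space of functions on the 36 roots. In it, every product $\lambda\lambda'$ of two forms in $\Hom(\Lambda,\F_3)$ is zero.

Three functions $f_1,f_2,f_3\colon\F_3\to\F_3$ whose nine values sum to zero define such a form. We denote it by its restriction $f_1(x)+f_2(y)+f_3(z)$ to the 27 roots. The first six entries of \eqref{eq:rel} are forms of this kind. On the root $e_{t+1}-e_{t-1}$ in slot $a$, the form takes the value $f_a(t+1)-f_a(t-1)$. This is $0$, $2$ or $t$ when $f_a(t)$ is $1$, $t$ or $t^2$.

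Thus, on the nine roots, the products $x\cdot x$, $x\cdot(x^2-y^2)$ and $(x^2-y^2)\cdot(x^2-z^2)$ equal $1$, $2t$ and $t^2$ in the first slot and vanish in the others. By symmetry, every function on the nine roots extends to a sum of products. So extension by zero gives a surjection $R\to H_1(Y;\F_3)$. The products $1\cdot\lambda$, $x\cdot y$, $x\cdot(y^2-z^2)$ and their permutations vanish on the nine roots, so \eqref{eq:rel} lies in its kernel. Since $\dim N=27-12=15$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:kill}
If $u_1,u_2,u_3$ is a basis of $H^1(K;\F_3)$, then $u_1u_2u_3\cdot H^1(K;N)=0$.
\end{lem}

\begin{proof}
Up to sign, $u_1u_2u_3$ does not depend on the basis. Let $k_1,k_2,k_3$ be the unit translations and put $\partial_a=(k_a-k_a^{-1})/2$. Then $\F_3[K]=\F_3[\partial_1,\partial_2,\partial_3]/(\partial_1^3,\partial_2^3,\partial_3^3)$, and the $\partial_a$ act on $R$ as the partial derivatives. The module $N$ is graded by degree, with the following bases:
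\[
N_2:\ x^2=y^2=z^2;\qquad N_3:\ xyz,\ \ xy^2=xz^2,\ \ yx^2=yz^2,\ \ zx^2=zy^2;
\]
and all monomials in degrees $4$, $5$ and $6$.

The tensor product of three periodic resolutions gives a complex $N\otimes\bigwedge(u_1,u_2,u_3)\otimes\F_3[\xi_1,\xi_2,\xi_3]$ that computes $H^*(K;N)$. In one variable, the differential and multiplication by $u$ are the $\xi$-linear maps
\[
d(n)=\partial n\,u,\qquad d(nu)=\partial^2n\,\xi,\qquad u\cdot n=nu,\qquad u\cdot(nu)=-\partial n\,\xi.
\]
A $1$-cocycle is a sum $\sum n_au_a$ with $\partial_a^2n_a=0$ and $\partial_an_b=\partial_bn_a$. We may assume that the $n_a$ are homogeneous of the same degree.

In degree $6$, the condition $\partial_a^2n_a=0$ forces $n_a=0$. In degree $5$, it forces $n_a=\mu_a\partial_a(x^2y^2z^2)$ with $\mu_a\in\F_3$. The second condition makes the $\mu_a$ equal, so the cocycle is a coboundary.

In degree at most $4$, the product of the cocycle with $u_1u_2u_3$ is
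\[
\pm\partial_1n_1\,\xi_1u_2u_3\pm\partial_2n_2\,\xi_2u_1u_3\pm\partial_3n_3\,\xi_3u_1u_2.
\]
The element $\partial_1n_1$ has degree at most $3$ and is killed by $\partial_1$. So it lies in the span of $x^2$, $yx^2$, $zx^2$ and $xyz$. By symmetry, it suffices to show that $n\,u_2u_3$ is a coboundary for each of these four elements $n$. We compute
\begin{align*}
d(zx^2\,u_2)&=-x^2\,u_2u_3,\\
d(x^2y^2\,u_3)&=2xy^2\,u_1u_3+2yx^2\,u_2u_3,\\
d(y^2z^2\,u_3)&=2yz^2\,u_2u_3+2y^2\,\xi_3,\\
d(x^2z^2\,u_3)&=2xz^2\,u_1u_3+2x^2\,\xi_3,\\
d(xy^2z\,u_3)&=zy^2\,u_1u_3+2xyz\,u_2u_3.
\end{align*}
The first line settles $x^2$. The second plus the third minus the fourth equals $yx^2\,u_2u_3$. Permuting the variables, we see that $zx^2\,u_2u_3$ and $zy^2\,u_1u_3$ are also coboundaries. The last line then settles $xyz$.
\end{proof}

\subsection{The lower bound}
We work in the derived category $\mathcal D$ of $\F_3[K]$-modules, and chains have coefficients in $\F_3$. Write $A[q]$ for a module $A$ placed in homological degree $q$. For a complex $C$, put $\HH^j(C)=\Hom_{\mathcal D}(\F_3,C[j])$. These groups form a right module over $H^*(K;\F_3)$.

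If $C$ is isomorphic to a bounded complex of free modules, the norm map is a natural isomorphism $H_0(K;C)\cong\HH^0(C)$. In particular,
\begin{equation}\label{eq:norm}
\HH^0(C_*X)\cong H_0(X/K)=\F_3,
\end{equation}
and $c$ acts trivially on this group. A fixed point $y\in Y^K$ defines a class $[y]\in\HH^0(C_*Y)$. Since $\HH^{-15}(C_*G_y)=H_{15}(G_y)$, it also defines a class $[G_y]\in\HH^{-15}(C_*X)$.

\begin{lem}\label{lem:umkehr}
There is a morphism $\pi^!\colon C_*Y[15]\to C_*X$ in $\mathcal D$ that sends $[y]$ to $[G_y]$ for every $y\in Y^K$.
\end{lem}

\begin{proof}
Multiply $X$ and $Y$ by $EK$, so that $K$ acts freely on singular simplices. For each singular $j$-simplex $\sigma$ of the base we choose, equivariantly and by induction on $j$, a $(j+15)$-chain $t(\sigma)$ in the pullback bundle $\sigma^*X\simeq G$. For $j=0$ we take a cycle representing the chosen generator. For $j>0$ we require $\partial t(\sigma)=t(\partial\sigma)$. This is possible because the cycle $t(\partial\sigma)$ is a boundary: for $j=1$ the generators at the two ends agree, and for $j>1$ we have $H_{j+14}(G)=0$. Pushing the chains into $X\times EK$ defines $\pi^!$. It carries chains in $\{y\}\times EK$ into $G_y\times EK$, which gives the last assertion.
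\end{proof}

\begin{prop}\label{prop:lower}
The cover $\El\to\Bl$ is $(3,18)$-essential.
\end{prop}

\begin{proof}
The group $T[3]\subset\PU_4$ preserves the Fermat cubic surface, so a marking of that surface embeds $T[3]$ in $W$. Choose the marking so that the image is $K$. We obtain a point $y_+\in Y^K$ whose fibre $G_+$ is equivariantly homotopy equivalent to $\PU_4$, with $K\cong T[3]$ acting by right translations. Put $y_-=c(y_+)\in Y^K$, with fibre $G_-$. Let $\alpha\in H^{15}(K;\F_3)$ be the class of Lemma \ref{lem:orbit}, and set
\[
\delta=[y_+]-[y_-],\qquad \zeta=\pi^!(\delta\alpha)=[G_+]\alpha-[G_-]\alpha\in\HH^0(C_*X).
\]

\emph{Step 1: $\zeta\ne0$.} Poincar\'e duality on $\PU_4$ identifies $\HH^{j}(C_*G_+)$ with $H^{j+15}(\PU_4/K)$ and takes $[G_+]$ to $1$. So $[G_+]\alpha$ is nonzero in $\HH^0(C_*G_+)=H_0(G_+/K)$, and hence in \eqref{eq:norm}. Since $c$ acts trivially on \eqref{eq:norm}, formula \eqref{eq:sign} gives $[G_+]\alpha=-[G_-]\alpha$. Thus $\zeta=2[G_+]\alpha\ne0$.

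\emph{Step 2: $\zeta$ factors through $H_3(Y)[18]$.} The class $\delta$ comes from the $(-1)$-eigencomplex $C^-$ of $c$ on $C_*Y$. By Lemma \ref{lem:pure}, the homology of $C^-$ consists of $H_1(Y)$ and $H_3(Y)$ only. So there is a distinguished triangle
\[
H_3(Y)[3]\to C^-\to H_1(Y)[1].
\]
The image of $\delta$ in $\HH^0(H_1(Y)[1])=H^1(K;N)$ is annihilated by $\alpha$, by Lemmas \ref{lem:H1} and \ref{lem:kill}. Hence $\delta\alpha\colon\F_3\to C^-[15]$ lifts to $H_3(Y)[18]$, and $\zeta$ is a composite
\[
\F_3\to H_3(Y)[18]\to C_*X.
\]

\emph{Step 3.} Let $P$ be a free resolution of $\F_3$, let $P'$ be its subcomplex in degrees at most $17$, and put $A=\operatorname{coker}(P_{19}\to P_{18})$. There is a distinguished triangle
\[
P'\to\F_3\xrightarrow{\ \theta\ }A[18],\qquad \theta\in H^{18}(K;A).
\]
Suppose that $\theta$ vanishes in $H^{18}(X/K;A)=\Hom_{\mathcal D}(C_*X,A[18])$. Then the augmentation of $C_*X$ lifts to a morphism $f\colon C_*X\to P'$. It induces an isomorphism on $H_0(K;-)$, and hence on $\HH^0$. So $f\zeta\ne0$ by Step 1. But $P'$ has no homology above degree $17$, so every morphism $H_3(Y)[18]\to P'$ is zero. This contradicts Step 2.

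Thus $\theta$ is nonzero on $X/K$. Finally, the pullback of $\El$ along $X/K\to\Bl$ is a disjoint union of copies of $X$.
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} prove Theorem \ref{thm:line}.

\section{The 28 bitangents and 24 inflection points on quartic curves}

In this section we prove Theorems \ref{thm:btg} and \ref{thm:flex}. The upper bounds follow from Proposition \ref{prop:schwarz}(2). We show that both covers are $(2,14)$-essential.

\subsection{Symmetric tori}
Let $H\subset\SU_3$ be the group of diagonal sign matrices of determinant $1$. It maps isomorphically onto $T[2]\subset\PU_3$. Suppose that $H$ permutes the coordinates of the torus $\T=(S^1)^6=\R^6/\Z^6$, and put
\[
\widetilde\T=\R^6/2\Z^6,\qquad \Gamma=(\Z/2)^6\rtimes H.
\]
As in the work on polynomials \cite{Smale,Vas}, we use a Stiefel--Whitney class to detect commuting transpositions.

\begin{lem}\label{lem:product}
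Let $H$ act freely on a closed connected $d$-manifold $Q$, and suppose that some $\alpha\in H^d(H;\F_2)$ is nonzero on $Q/H$. Then some class in $H^{d+6}(\Gamma;\F_2)$ is nonzero on the base of the $\Gamma$-cover $Q\times\widetilde\T\to(Q\times\T)/H$.
\end{lem}

\begin{proof}
Let $w$ be the top Stiefel--Whitney class of the representation of $\Gamma$ on $\R^6$ by signed permutations. On the fibre $\T$ of $(Q\times\T)/H\to Q/H$, it restricts to the product of the six standard generators of $H^1(\T;\F_2)$. So $w\alpha$ evaluates to $1$ on the fundamental class.
\end{proof}

Let $E\to B$ be either cover, and let $\Phi$ be an $H$-equivariant map from $\T$ to the admissible forms. The identity $1\in\T$ is fixed by $H$, so $\Z^6\rtimes H$ acts on the solutions for $\Phi(1)$, with $\Z^6$ acting by monodromy. We call $\Phi$ a \emph{good torus} if the kernel of this action is $2\Z^6$. In that case $\Gamma$ acts freely on the orderings of the solutions. Hence, for $Q$ as above,
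\begin{equation}\label{eq:copies}
(Q\times\Phi^*E)/H\ \text{ is a disjoint union of copies of }\ Q\times\widetilde\T.
\end{equation}

\begin{prop}\label{prop:good}
If there is a good torus, then $E\to B$ is $(2,14)$-essential.
\end{prop}

\begin{proof}
Take $Q=\PU_3$ and map $(Q\times\T)/H$ to $B$ by $(k,\tau)\mapsto k\Phi(\tau)$. The pullback of $E$ is \eqref{eq:copies}. Now apply Lemmas \ref{lem:orbit} and \ref{lem:product} with $d=8$.
\end{proof}

\subsection{Bitangents}

\begin{prop}\label{prop:btg}
The cover $\Eb\to\Bb$ has a good torus.
\end{prop}

\begin{proof}
The form
\[
F_0=(x+y+z)(x+y-z)(x-y+z)(-x+y+z)
\]
is $H$-invariant. It defines four lines with the six nodes $(0:1:\pm1)$, $(\pm1:0:1)$ and $(1:\pm1:0)$. Let $V$ be the $H$-invariant span of $y^2z^2$, $y^3z$, $z^2x^2$, $z^3x$, $x^2y^2$ and $x^3y$. Evaluation at the nodes is an isomorphism $V\to\C^6$.

For small $P\in V$, let $t_n(P)$ be the critical value of $F_0+P$ near the node $n$. We compute it in the affine chart $y=1$, $z=1$ or $x=1$ for the three pairs of nodes, respectively. The differential of $t_n$ at $0$ is evaluation at $n$. So $t=(t_n)$ is a system of local coordinates on $V$, and $H$ permutes these coordinates as it permutes the nodes. The curve $F_0+P=0$ is smooth if no $t_n$ vanishes. For small $\eta>0$, put $\Phi(\tau)=F_0+t^{-1}(\eta\tau)$.

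Let $C$ be the curve $\Phi(1)=0$. Its six disjoint vanishing cycles cut it into four pairs of pants, one for each line. The boundaries of these generate all relations among their classes $v_n\in H_1(C;\F_2)$. So the six classes have the form $e_1,e_2,e_3,e_1+e_2,e_1+e_3,e_2+e_3$, with $e_1,e_2,e_3$ independent. In particular, the $v_n$ are distinct and the tensors $v_n\otimes v_n$ are linearly independent.

By the Picard--Lefschetz formula, $(m_n)\in\Z^6$ acts on $H_1(C;\F_2)$ by
\[
v\longmapsto v+\sum_nm_n\langle v,v_n\rangle v_n.
\]
This map fixes every $v_n$, and it is the identity only when all $m_n$ are even. Each nontrivial element of $H$ moves some $v_n$. So the kernel of $\Z^6\rtimes H\to\mathrm{Sp}_6(\F_2)$ is $2\Z^6$. The bitangents are the odd theta characteristics, on which $\mathrm{Sp}_6(\F_2)$ acts faithfully \cite{Harris}.
\end{proof}

\subsection{Inflection points}
Here we deform the smooth quartic
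\begin{equation}\label{eq:hyper}
F_0=x^4+y^4+z^4+3(x^2y^2+y^2z^2+z^2x^2),
\end{equation}
which is known to have twelve hyperflexes; see \cite{GT}. They form the free $H$-orbits of $q_1=(i,1,1)$, $q_2=(1,i,1)$ and $q_3=(1,1,i)$. Each counts as two inflection points.

\begin{prop}\label{prop:flex}
The cover $\Ef\to\Bf$ has real analytic good tori arbitrarily close to $F_0$.
\end{prop}

\begin{proof}
Let $V$ be the space of forms
\[
P=a_1y^2z^2+a_2z^2x^2+a_3x^2y^2+b_1x^2yz+b_2xy^2z+b_3xyz^2.
\]
The group $H$ fixes the $a_j$ and acts on $b_1,b_2,b_3$ by its three nontrivial characters.

Near $q_3$, use the affine coordinates $(s,v)\mapsto(1+s+v,\,1-s+v,\,i)$. Then
\[
F_0(s,0)=5s^4,\qquad \partial_vF_0(s,0)=8+12s^2.
\]
For small $P$, the curve $F_0+P=0$ is locally a graph $v=\varphi_P(s)$, and its two inflection points near $q_3$ are the zeros of $\varphi_P''$. By Weierstrass preparation, they are the roots of a quadratic polynomial. To first order in $P$, its discriminant is a nonzero multiple of $\varphi''_P(0)$. The first variation of $\varphi$ is $-P(s,0)/(8+12s^2)+O(s^4)$. Write $P(s,0)=P_0+P_1s+P_2s^2+\cdots$. Up to a constant factor, the discriminant is then $t_{q_3}(P)+O(|P|^2)$, where
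\[
t_{q_3}(P)=2P_2-3P_0=(a_1+a_2-7a_3)-5i\,b_1-5i\,b_2+5b_3.
\]
The linear forms $t_q$ for the other hyperflexes follow by symmetry: permute the indices to get $t_{q_1}$ and $t_{q_2}$, and put $t_{hq}(P)=t_q(h^{-1}P)$ for $h\in H$.

Let $s_j=a_1+a_2+a_3-8a_j$. These three forms are independent, and $t_{hq_j}-s_j$ is a combination of $b_1,b_2,b_3$. All three $b_j$ occur in $t_{q_3}$, so the four forms $t_{hq_3}$ span the same space as $s_3,b_1,b_2,b_3$. Hence $(t_{hq_3})_{h\in H},s_1,s_2$ are linear coordinates on $V$, and $H$ permutes them. For $\tau=((\tau_h)_{h\in H},\tau_1,\tau_2)\in\T$, define $P_\tau$ by
\[
t_{hq_3}=\kappa\tau_h,\qquad s_1=\tau_1,\qquad s_2=\tau_2.
\]
The $b_j$ are $O(\kappa)$. Fix $\kappa>0$ so small that $|t_{hq_j}(P_\tau)-\tau_j|<\frac12$ for $j=1,2$, and put $\Phi(\tau)=F_0+\eta P_\tau$.

For all small $\eta>0$, the twelve discriminants are nonzero on $\T$, and they have the same winding numbers as $\tau_h$, $\tau_1$ or $\tau_2$, respectively. So $\Phi(\tau)$ has 24 distinct inflection points, in twelve pairs. The loop $\tau_h$ swaps only the pair near $hq_3$. The loop $\tau_j$ swaps only the four pairs near $Hq_j$. These six involutions are independent and preserve each pair, while $H$ permutes the pairs freely. So $\Phi$ is good.
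\end{proof}

Theorems \ref{thm:btg} and \ref{thm:flex} follow from Propositions \ref{prop:good}, \ref{prop:btg} and \ref{prop:flex}.

\section{Proof of Theorems \ref{thm:TC} and \ref{thm:exact}}

Let $E\to B$ be one of the three covers and let $g$ be its genus. Let $\Sol(F)$ be the unordered set of solutions for $F$. It is a point of a symmetric power $\mathcal S$ of a Grassmannian, which is a compact semialgebraic set. We embed $B$ in a Euclidean space by $[F]\mapsto FF^*/|F|^2$, where $F$ is viewed as a column of coefficients. The coordinates of this embedding are rational functions of the input.

\begin{lem}\label{lem:retract}
For every $\epsilon>0$ there is a semialgebraic deformation retraction $r$ of $B$ onto a compact subset $L$ such that $\Sol(r(F))$ is within $\epsilon/2$ of $\Sol(F)$ for all $F\in B$.
\end{lem}

\begin{proof}
Identify $B$ with the graph of $\Sol$, and let $\widehat B$ be its compact closure. Triangulate $\widehat B$ semialgebraically so that $B$ is a union of open simplices \cite[Theorem 9.2.1]{BCR}. Subdivide barycentrically, at least once, until each simplex projects to a set of diameter less than $\epsilon/2$ in $\mathcal S$. Now every open simplex in $B$ has a vertex in $B$, and every simplex with all its vertices in $B$ lies in $B$. Let $L$ be the union of the latter simplices. Define $r$ by deleting the barycentric coordinates of the vertices outside $B$ and renormalizing. The straight line from $F$ to $r(F)$ stays in $B$ and in one closed simplex.
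\end{proof}

\subsection{The lower bound $g-1$}
This is Smale's argument \cite{Smale}, with one extra step because the input is a form and not a point of $B$. Fix a compact deformation retract $L$ of $B$. Let $L'$ be the set of forms of discriminant $1$ whose class lies in $L$. Then $L'\to L$ is a cover of degree $32$ for cubic surfaces and $27$ for quartic curves. These degrees are prime to $3$ and $2$, respectively. So, by Propositions \ref{prop:lower} and \ref{prop:good}, the pullback of $E$ to $L'$ still has genus $g$.

Let $\epsilon$ be less than a quarter of the least distance between two solutions for a form in $L'$. Consider an algorithm with continuous operations and $k$ leaves that is correct on $L'$. On the set of inputs in $L'$ that reach a given leaf, the output is continuous, and the nearest ordering of the true solutions is a section of $E$. A section of a cover over any subset of a metrizable space extends to a neighbourhood \cite[II.3.3.1]{God}. Hence $k\ge g$, and there are at least $g-1$ branching nodes.

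This proves parts (1) and (2) of Theorem \ref{thm:TC}. It also proves the lower bounds in Theorem \ref{thm:exact}, where ``sufficiently large'' means containing $L'$.

\subsection{The upper bound $g-1$}
Like Vassiliev \cite{Vas}, we use polynomial approximation. Let $E'\to B$ be the bundle of ordered solutions, each with an orthonormal basis of the vector subspace that represents it. The fibres of $E'\to E$ are connected. So $E'$ also has genus $g$, by Proposition \ref{prop:schwarz}(2) and the remark after it.

In setting (a), let $L$ be the image in $B$ of the input set, and let $r$ be the identity of $L$. In setting (b), take $L$ and $r$ from Lemma \ref{lem:retract}. Call a function of the input \emph{computable} if it can be evaluated without branching.

\emph{Claim: for every continuous $f\colon L\to\R$, the function $f\circ r$ is a uniform limit of computable functions.} In setting (a) this is the Weierstrass theorem. In setting (b), the same theorem reduces the claim to the coordinates of $r$. So it suffices to approximate a continuous semialgebraic function $\phi\colon B\to[0,1]$.

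A closed semialgebraic subset of $B$ is a finite union of sets $B\cap\{p_1\ge0,\dots,p_l\ge0\}$ with polynomial $p_j$ \cite[Theorem 2.7.2]{BCR}. It is therefore the zero set of a nonnegative computable function, namely a product of sums $\sum_j(|p_j|-p_j)$. Choose such functions $d_j$ and $d_j'$ for the sets $\{\phi\le j/m\}$ and $\{\phi\ge(j+1)/m\}$. Then
\[
\frac1m\sum_{j=0}^{m-1}\frac{d_j}{d_j+d_j'}
\]
is within $1/m$ of $\phi$. This proves the claim.

Choose a partition of unity $\rho_1,\dots,\rho_g$ on $L$ such that $E'$ has a section $\sigma_i$ over $\{\rho_i\ge1/(4g)\}$. Extend the coordinates of $\sigma_i$ continuously to $L$. Let $\tilde\rho_i$ be computable and within $1/(4g)$ of $\rho_i\circ r$, and let $\tilde\sigma_i$ be a computable approximation of $\sigma_i\circ r$.

The algorithm tests whether $\tilde\rho_i>1/(2g)$ for $i=1,\dots,g-1$ in turn, and outputs $\tilde\sigma_i$ at the first success. If all tests fail, then $\rho_g\circ r\ge1/4$, and it outputs $\tilde\sigma_g$. In every case $r(F)$ lies in the domain of the section used. For good enough approximations, the output is within $\epsilon/2$ of an ordering of $\Sol(r(F))$, and so within $\epsilon$ of an ordering of $\Sol(F)$. There are $g-1$ branching nodes. This completes the proof of Theorem \ref{thm:exact}.

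\subsection{Proof of Theorem \ref{thm:TC}(3)}
We replace $\PU_3$ by an $11$-dimensional family of matrices, some of rank two. At the singular matrices the curve degenerates, but its inflection points will have distinct limits.

\emph{Step 1: the family.} Consider the complex matrices $v$ with unit columns $v_1,v_2,v_3$ such that $v_1\perp v_2$ and $\det v\in\R$. Put $\gamma_j=v_j^*v_3$ for $j=1,2$. Then $|\gamma_1|^2+|\gamma_2|^2+(\det v)^2=1$, and these matrices form a copy of $\SU_3\times S^4$. Let $\mathcal M$ be its quotient by $v\mapsto-v$. The group $H$ acts freely on $\mathcal M$ by right multiplication. It multiplies $\gamma_1$ and $\gamma_2$ by characters that form a basis $a,b$ of $H^1(H;\F_2)$. Define
\[
Q=\{(v,\ell)\in\mathcal M\times\R\mathbb P^1:(\gamma_1,\gamma_2)\in\ell\otimes\C\}.
\]
This is a closed connected real analytic manifold of dimension $11$ with a free $H$-action.

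The projection maps $Q$ onto the zero set of $\operatorname{Im}(\gamma_1\bar\gamma_2)$. Away from the locus $\gamma_1=\gamma_2=0$, which has codimension $4$ in $\mathcal M$, this map is bijective and the zero set is cut out transversally. So the image of $[Q/H]$ in $\mathcal M/H$ is Poincar\'e dual to $a+b$. The locus $\gamma_1=\gamma_2=0$ in $\mathcal M/H$ is $\SU_3/H$, and it is dual to $a^2b^2$. By Lemma \ref{lem:orbit}, some class $\alpha=(a+b)\alpha'$ of degree $8$ is nonzero on $\PU_3/H$, and hence on its threefold cover $\SU_3/H$. Therefore
\[
\langle a^2b^2\alpha',[Q/H]\rangle=\langle a^2b^2\alpha,[\mathcal M/H]\rangle=\langle\alpha,[\SU_3/H]\rangle=1.
\]
So Lemma \ref{lem:product} applies to $Q$ with $d=11$.

\emph{Step 2: the limits are distinct.} Let $\mathcal L$ be the finite set of lines that join two hyperflexes of the curve \eqref{eq:hyper} or are tangent to it at one. None is a coordinate line, since the hyperflexes have no zero coordinate. Let $J=\operatorname{diag}(\lambda_1,\lambda_2,1)^{-1}$ with $\lambda_j\in\C^\times$. If $(v,\ell)\in Q$ and $\det v=0$, then $vJ$ has rank two, and its kernel lies in the compact set
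\[
\Sigma=\{(\lambda_1\gamma_1:\lambda_2\gamma_2:-1):\ |\gamma_1|^2+|\gamma_2|^2=1,\ \operatorname{Im}(\gamma_1\bar\gamma_2)=0\}.
\]
For small $\lambda_j$, this set misses the lines of $\mathcal L$ that do not pass through $(0:0:1)$. The remaining lines are $Ax+By=0$ with $AB\ne0$, and $\Sigma$ misses such a line if $A\lambda_1/(B\lambda_2)\notin\R$. Fix $J$ so that $\Sigma$ misses all of $\mathcal L$.

As $\eta\to0$ in Proposition \ref{prop:flex}, the lines joining two inflection points of $\Phi(\tau)$ approach $\mathcal L$, uniformly in $\tau$. Fix $\eta$ so small that they all miss $\Sigma$. Then at every point of the closed $17$-manifold
\[
Z=(Q\times\T)/H,
\]
the set $vJ\cdot\Sol(\Phi(\tau))$ consists of 24 distinct points of $\CP^2$. It is well defined because $J$ commutes with $H$. The orderings of these points form the cover \eqref{eq:copies}, which we denote by $E_Z$. Let $\epsilon$ be less than a quarter of the least distance between two of the points.

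\emph{Step 3: the algorithm.} The form $\Phi(\tau)\circ\operatorname{adj}(vJ)$ depends real analytically on the point of $Z$. On the dense open set $\det v\ne0$ it is admissible, and its inflection points are $vJ\cdot\Sol(\Phi(\tau))$. Feed these forms to an algorithm with $k$ leaves that solves $\flexpro$. Discard the leaves that they never reach.

All operations are rational. After clearing denominators, each point output at a leaf is given by a triple of complex-valued real analytic functions on $Z$. The triple is nonzero wherever that leaf is reached. By Hironaka's principalization theorem, in its real analytic form \cite{BM}, there is a composite $Z'\to Z$ of blow-ups with smooth centres after which the real and imaginary parts of each triple generate a locally principal ideal. So the output of each leaf extends to a continuous map $Z'\to(\CP^2)^{24}$.

For each leaf, take the closure in $Z'$ of the set of points whose input is admissible and reaches that leaf. These closed sets cover $Z'$. On each of them, by continuity, the extended output is at distance at most $\epsilon$ from an ordering of the 24 points. This gives a section of the pullback of $E_Z$, which extends to a neighbourhood. So that pullback has genus at most $k$.

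On the other hand, $Z'\to Z$ has degree one modulo $2$, so it is injective on cohomology with $\F_2$ coefficients. By Step 1 and Lemma \ref{lem:product}, the pullback of $E_Z$ is $(2,17)$-essential. Hence $k\ge18$, and the algorithm has at least $17$ branching nodes. \qed

\end{document}
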